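\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\makeatletter
\def\indsym#1#2{%
  \setbox0=\hbox{$\m@th#1x$}\kern\wd0%
  \hbox to 0pt{\hss$\m@th#1\mid$\hbox to 0pt{$\m@th#1^{#2}$\hss}\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$\m@th#1\smile$\hss}\kern\wd0}
\newcommand{\ind}[1][]{\mathop{\mathpalette\indsym{#1}}}
\makeatother

\newcommand{\m}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\NTP}{\mathrm{NTP}_2}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
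\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Step}{Step}

\begin{document}

\title{Simplicity and Rectifiability in Continuous Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a general reason why the standard structures of analysis do not lead to simple unstable theories. Call a continuous theory rectifiable if any two tuples with the same type over a model are joined by a path of realizations of that type having finite length in the supremum metric. Hilbert spaces, probability algebras, the Urysohn sphere, the Gurarij space, and all Keisler randomizations are examples. We prove that every theory interpretable in a rectifiable theory is either NIP or $\TP$; in particular, it is stable as soon as it is simple. We also prove that if such a theory is stable, then it remains stable when a generic automorphism is added.
\end{abstract}
\maketitle

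\section{Introduction}

Simple unstable theories are plentiful in classical model theory. The random graph is one, and many others arise by adding a generic predicate or a generic automorphism to a stable theory \cite{CP}. Continuous logic behaves differently. Ealy and Goldbring \cite{EG} pointed out that no natural ``essentially continuous'' simple unstable theory was known, and this was a main motivation for their study of rosiness. They recorded two unsuccessful attempts to find one. First, adding a generic automorphism to the familiar stable metric structures gives stable theories again. Second, Ben Yaacov \cite{BY} had shown that a Keisler randomization is either NIP or $\TP$, so that it is never simple and unstable.

Other candidates have since been ruled out one at a time. The Urysohn sphere has $\TP$ \cite{CT}, as do Hilbert spaces with a generic subset \cite{BHV} and the structures of probability mixtures that Due\~nez and Iovino \cite{DI} attach to relations with the independence property. On the other hand, Hanson \cite{H1} showed that $\mathbb R$-forests with a generic binary predicate have a simple unstable theory which interprets no infinite discrete structure. He noted that Hilbert spaces, probability algebras, and the Urysohn sphere differ from his example in that they satisfy a connectedness condition on the realizations of types, and he asked whether a simple unstable theory can satisfy it \cite[Question 3.3]{H1}.

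In this paper, we show that a single geometric property accounts for both of the failures recorded in \cite{EG}. Say that a theory is \emph{rectifiable} if any two tuples, possibly infinite, with the same type over a model are joined by a path of realizations of that type which has finite length in the supremum metric. Our main result, Theorem \ref{T:main}, is that \emph{if $T$ is interpretable in a rectifiable theory and has the independence property, then $T$ has $\TP$}. Thus no simple unstable theory is interpretable in the Urysohn sphere, in the Gurarij space, or in the randomization of any theory whatsoever. This also answers Hanson's question negatively when connectedness is witnessed by paths of finite length, as it is in each of his three examples. We make no claim about connectedness alone. Our second result, Corollary \ref{C:TA}, is that \emph{if $T$ is stable and interpretable in a rectifiable theory, then the theory of a generic automorphism of $T$ is stable whenever it exists}.

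The closest earlier result is Ben Yaacov's theorem, which is the case of Theorem \ref{T:main} where $T$ is itself a randomization. His proof glues random variables along independent events. A rectifiable theory need not have anything resembling events, and in any case they can be lost on passing to a reduct or a quotient. Our main construction supplies a replacement: from one path of finite length, we build Lipschitz images of Hamming cubes of every dimension, all of whose diagonals behave like the two ends of the path. Concentration of measure then lets us halve these diagonals repeatedly, and some halving must produce $\TP$. The idea of using random halves comes from \cite{BY}, and our use of concentration to obtain homogeneity is in the spirit of \cite{GP}.

The paper is organized as follows. In Section 2, we fix our conventions. In Section 3, we define rectifiability and verify it in examples. In Section 4, we construct the cubes and pass to their limits; no tameness assumption is made there. In Section 5, we prove the continuous version of the chain condition of Ben Yaacov and Chernikov for $\NTP$ theories. In Section 6, we prove the main theorem. In Section 7, we treat generic automorphisms.

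Background on continuous logic can be found in \cite{BBHU}, on imaginaries and stability in \cite{BU}, and on simplicity in \cite{BY03}.

\section{Model Theoretic Preliminaries}

In this section, we set up notation and recall some standard facts. Throughout, $T$ is a complete continuous theory with monster model $\m$. Metrics and formulae take values in $[0,1]$. All sets, tuples, and models are small, and tuples may be infinite. We regard an enumerated model as a tuple. For tuples $A=(a_i)$ and $B=(b_i)$ with the same index set, we put $d_\infty(A,B):=\sup_i d(a_i,b_i)$.

A \emph{coheir} over a model $M$ is a global type which is a limit of types of tuples from $M$. We write $A\ind[u]_MB$ if $\tp(A/MB)$ extends to a coheir over $M$. The following is proved as in classical logic.

\begin{fact}\label{F:coheir}
Let $M$ be a model.
\begin{enumerate}
\item The coheirs over $M$ in a given tuple of variables form a closed set. Each of them is $\Aut(\m/M)$-invariant, and every type over $M$ extends to one.
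\item If a coheir $\fp$ over $M$ extends $\tp(c/M)$ and $c'$ is any tuple, then $\fp\cup\tp(cc'/M)$ extends to a coheir over $M$.
\end{enumerate}
\end{fact}

A \emph{Morley sequence} of a coheir $\fp$ over $M$ is a sequence $(c_i)$ with $c_i\models\fp|Mc_{<i}$. It is $M$-indiscernible, and its type over $M$ depends only on $\fp$.

We call a set of instances $\psi(z,c)$ of formulae \emph{consistent} if they have a common zero. A sequence $(c_j)$ is \emph{$(k,\epsilon)$-inconsistent} for $\psi$, where $\epsilon>0$, if $\inf_z\max_{j\in J}\psi(z,c_j)\geq\epsilon$ for every set $J$ of $k$ indices. We say that $\psi(z,c)$ \emph{divides} over $M$ if $\{\psi(z,c_j) \mid j<\omega\}$ is inconsistent for some $M$-indiscernible sequence $(c_j)$ in $\tp(c/M)$. By compactness, such a sequence is $(k,\epsilon)$-inconsistent for some $k$ and $\epsilon$. We say that $\psi$ is \emph{consistent along} a coheir $\fp$ if its instances on a Morley sequence of $\fp$ are consistent.

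The theory $T$ has \emph{$\TP$} if there are $\psi$, $k$, $\epsilon$, and an array $(c_{ij})_{i,j<\omega}$ such that every row $(c_{ij})_j$ is $(k,\epsilon)$-inconsistent for $\psi$, while every path $\{\psi(z,c_{i\eta(i)}) \mid i<\omega\}$, for $\eta:\omega\to\omega$, is consistent. Otherwise $T$ is $\NTP$. The theory $T$ has the \emph{independence property} if there are a formula $\varphi(x,z)$ and tuples $(a_i)_{i<\omega}$ such that, for every $S\subseteq\omega$, some $b$ satisfies $\varphi(a_i,b)=1$ for $i\in S$ and $\varphi(a_i,b)=0$ for $i\notin S$. Otherwise $T$ is NIP. (The usual definition with two thresholds reduces to this one on applying a connective.)

\begin{fact}[see {\cite[Section 4]{BY}}]\label{F:simple}
A simple theory is $\NTP$, and a simple NIP theory is stable.
\end{fact}

Finally, $T$ is \emph{interpretable} in $T^+$ if some model of $T$ has as its universe a definable subset of an imaginary sort of a model of $T^+$, with its metric and basic symbols definable there. Parameters are allowed, as are imaginaries coming from countable tuples. In this situation, we may take $\m$ to be interpreted in a monster model $\m^+$ of $T^+$, and we have the following. Every element of $\m$ is represented by a countable tuple from $\m^+$. The representatives form a type-definable set, on which the map to $\m$ is uniformly continuous for $d_\infty$. The value of a formula of $T$ depends continuously on the type of the representatives over the parameters of the interpretation.

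\section{Rectifiable Theories}

In this section, we introduce our hypothesis and check that it holds in the usual examples.

\begin{df}
$T$ is \textbf{rectifiable} if, whenever $M$ is a model and $A\equiv_MB$ are tuples, there are $\ell<\infty$ and realizations $(A_t)_{t\in[0,1]}$ of $\tp(A/M)$ such that $A_0=A$, $A_1=B$, and $d_\infty(A_s,A_t)\leq\ell|s-t|$ for all $s,t$.
\end{df}

By compactness, it is enough to check this for finite tuples, provided that one $\ell$ works for all of them.

For a structure $X$, let $\Step(X)$ be the set of step functions $[0,1)\to X$. We interpret function symbols pointwise, and we interpret predicate symbols, including the metric, by integration. We identify $X$ with the constant functions.

\begin{prop}\label{P:step}
Suppose that $T$ is model complete and that $\Step(X)$ embeds in a model of $T$ for every $X\models T$. Then $T$ is rectifiable.
\end{prop}

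\begin{proof}
Suppose $A\equiv_MB$. Take a model $N\supseteq MA$, an elementary map $f:N\to\m$ over $M$ with $f(A)=B$, and a model $X\supseteq N\cup f(N)$. By model completeness, we may embed $\Step(X)$ in $\m$ over $X$. For $a\in N$, let $f_t(a)$ be the step function equal to $f(a)$ on $[0,t)$ and to $a$ on $[t,1)$. Then $f_t$ is an embedding of $N$ over $M$, so it is elementary. Since $d(f_s(a),f_t(a))\leq|s-t|$, we may take $A_t:=f_t(A)$.
\end{proof}

\begin{cor}\label{C:examples}
The theories of the Urysohn sphere, the Gurarij space, atomless probability algebras, and infinite-dimensional Hilbert spaces are rectifiable. So is the Keisler randomization of any complete classical or continuous theory.
\end{cor}

\begin{proof}
The first three theories are the model completions of the theories of metric spaces of diameter at most $1$, of Banach spaces, and of probability algebras; see \cite{Us}, \cite{BH}, and \cite{BBHU}. In each case $\Step(X)$ lies in a structure of the same kind; for Banach spaces, use the Bochner space $L^1([0,1];X)$. Randomizations eliminate quantifiers \cite{BK,BY}, and $\Step(X)$ lies in a randomization based on the product of the original probability space with $[0,1]$. So Proposition \ref{P:step} applies in all of these cases.

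For Hilbert spaces, write $A=(m_i+v_i)$ and $B=(m_i+w_i)$, with $m_i\in M$ and $v_i,w_i\perp M$. Choose an isometric copy $(u_i)$ of $(v_i)$ orthogonal to $MAB$. The path $(m_i+v_i\cos\theta+u_i\sin\theta)_i$, for $0\leq\theta\leq\pi/2$, is Lipschitz for $d_\infty$ and stays in $\tp(A/M)$. Follow it by the analogous path from $(m_i+u_i)$ to $B$.
\end{proof}

\section{Crossings and Cubes}

In this section, we carry out the main construction. Fix a model $M$, a possibly infinite tuple of variables $x$, and a copy $y$ of $x$. For $P\subseteq S_{xy}(M)$, we write $(u,v)\in P$ to mean $\tp(uv/M)\in P$.

\begin{df}

\

\begin{enumerate}
\item If $(u_j,v_j)_{j<\omega}$ is $M$-indiscernible, we call $\tp(u_0v_1/M)$ and $\tp(u_1v_0/M)$ \textbf{crossings} of $\tp(u_0v_0/M)$.
\item A set $P\subseteq S_{xy}(M)$ is \textbf{admissible} if it contains all crossings of its members and $(a_0,a_1)\in P$ for some $M$-indiscernible sequence $(a_j)_{j<\omega}$.
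\end{enumerate}
\end{df}

The basic example is the set of types containing $x\neq y$ in an infinite classical structure. More generally, the complement of an equation in the sense of \cite{PS} is closed under crossings.

\begin{lemma}\label{L:replace}
Suppose that $P$ is admissible, $(u,v)\in P$, and $F\supseteq M$ is a model. Let $A,A',B$ be tuples with $A'\equiv_FA$ and $A'\ind[u]_FB$. Then there is $(u',v')\in P$ with
$$u'A'\equiv_FuA\quad\text{and}\quad v'B\equiv_FvB.$$
There is likewise $(u',v')\in P$ with $v'A'\equiv_FvA$ and $u'B\equiv_FuB$.
\end{lemma}

\begin{proof}
By Fact \ref{F:coheir}(2), there is a coheir over $F$ extending $\tp(uvAB/F)$ whose $A$-part extends $\tp(A'/FB)$. Let $(u_jv_jA_jB_j)_j$ be a Morley sequence of it beginning with $uvAB$. Then $(u_1,v)\in P$ and $A_1\equiv_{FB}A'$. Take $\sigma\in\Aut(\m/FB)$ with $\sigma(A_1)=A'$, and set $(u',v'):=\sigma(u_1,v)$. For the second statement, use $\sigma(u,v_1)$.
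\end{proof}

For $s,t\in\{0,1\}^n$, let $h(s,t)$ be the proportion of places at which $s$ and $t$ differ, and let $\bar s$ be the vertex opposite to $s$.

\begin{df}
An \textbf{$n$-cube} is a family $X=(X_s)_{s\in\{0,1\}^n}$ of $x$-tuples. Its \textbf{diagonals} are the pairs $(X_s,X_{\bar s})$. A collection of cubes is \textbf{equicontinuous} if, for each coordinate of $x$ and each $\epsilon>0$, there is $\gamma>0$ such that $X_s$ and $X_t$ are within $\epsilon$ in that coordinate whenever $X$ is in the collection and $h(s,t)\leq\gamma$.
\end{df}

\begin{prop}\label{P:cubes}
Suppose that $T$ is rectifiable and $P$ is admissible. Then there is $\ell<\infty$ such that, for every $n\geq1$, there is an $n$-cube $X$ with all diagonals in $P$ and with $d_\infty(X_s,X_t)\leq2\ell h(s,t)$ for all $s,t$.
\end{prop}

\begin{proof}
Take $(a,a')\in P$ with $a\equiv_Ma'$, and an enumerated model $N\supseteq Ma$. Let $\fq$ be a coheir over $M$ extending $\tp(N/M)$, let $N'\models\fq|N$, and let $c$ be the subtuple of $N'$ corresponding to $a$. Let $\ell$ be given by rectifiability for $N\equiv_MN'$. Now fix $n$. We obtain realizations $N=N_0,N_1,\ldots,N_n=N'$ of $\tp(N/M)$ with $d_\infty(N_i,N_{i+1})\leq\ell/n$.

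Call a pair $(Y,Z)$ of realizations of $\tp(N/M)$ \emph{$i$-good} if there is $(u,v)\in P$ with
$$Yu\equiv_MN_ic\quad\text{and}\quad Zv\equiv_MN_ic.$$

\noindent\textbf{Claim 1:} $(N,N)$ is $0$-good.

\noindent\textbf{Proof of Claim 1:} Let $u$ realize the restriction to $Nc$ of the $a$-part of $\fq$. Then $u\equiv_Nc$ and $u\ind[u]_Mc$. Since $a\equiv_Ma'\equiv_Mc$, there is $u_0\equiv_Mc$ with $(u_0,c)\in P$. Apply Lemma \ref{L:replace} to this pair, with $F=M$, $A=u_0$, $A'=u$, and $B=c$. The resulting pair must be $(u,c)$. So $(u,c)\in P$, which proves the claim.

\medskip
\noindent\textbf{Claim 2:} Suppose that $(Y,Z)$ is $i$-good and $YY'\equiv_MZZ'\equiv_MN_iN_{i+1}$. Suppose further that
$$Y'\ind[u]_YZ\quad\text{and}\quad Z'\ind[u]_ZY'.$$
Then $(Y',Z')$ is $(i+1)$-good.

\noindent\textbf{Proof of Claim 2:} Let $(u,v)$ witness that $(Y,Z)$ is $i$-good. Choose $A$ with $YAu\equiv_MN_iN_{i+1}c$. Lemma \ref{L:replace}, with $F=Y$, $A'=Y'$, and $B=Z$, gives $(u',v')\in P$ with
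$$Y'u'\equiv_MN_{i+1}c\quad\text{and}\quad Zv'\equiv_MN_ic.$$
Next choose a new $A$ with $ZAv'\equiv_MN_iN_{i+1}c$. The second part of the lemma, with $F=Z$, $A'=Z'$, and $B=Y'$, gives $(u'',v'')\in P$ with $Z'v''\equiv_MN_{i+1}c$ and $Y'u''\equiv_MY'u'$. This proves the claim.

\medskip
By induction on $i\leq n$, we now construct realizations $(Y_s)_{s\in\{0,1\}^i}$ of $\tp(N/M)$ such that each $(Y_s,Y_{\bar s})$ is $i$-good, and $d_\infty(Y_s,Y_t)\leq2\ell/n$ whenever $s$ and $t$ differ in exactly one place. For $i=0$, take $Y_\emptyset:=N$.

Suppose that stage $i<n$ is complete. Let $f_s:N_i\to Y_s$ be the elementary map given by the enumerations. Since $N_i$ is a model, there are tuples $w_\lambda$ from $N_i$ and an ultrafilter along which $\tp(w_\lambda/N_i)$ converges to $\tp(N_{i+1}/N_i)$. Let $\fr$ be the limit, along the same ultrafilter, of the global types of the tuples $(f_s(w_\lambda))_{s\in\{0,1\}^i}$. Let $(Y_{s0})_s$ realize $\fr$ over all of the $Y_s$. Then let $(Y_{s1})_s$ realize $\fr$ over all of the $Y_s$ and $Y_{s0}$.

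For $j\in\{0,1\}$, we have $Y_sY_{sj}\equiv_MN_iN_{i+1}$. Hence $d_\infty(Y_s,Y_{sj})\leq\ell/n$, and so $d_\infty(Y_{s0},Y_{s1})\leq2\ell/n$. If $s$ and $t$ differ in exactly one place, then $d_\infty(f_s(w_\lambda),f_t(w_\lambda))\leq2\ell/n$ for all $\lambda$, whence $d_\infty(Y_{sj},Y_{tj})\leq2\ell/n$.

The $s$-th part of $\fr$ is a coheir over $Y_s$. Therefore
$$Y_{s0}\ind[u]_{Y_s}Y_{\bar s}\quad\text{and}\quad Y_{\bar s1}\ind[u]_{Y_{\bar s}}Y_{s0},$$
and $(Y_{s0},Y_{\bar s1})$ is $(i+1)$-good by Claim 2. The pairs $(Y_{s1},Y_{\bar s0})$ are handled by the mirror image of Claim 2, which has the same proof. This completes the induction.

At stage $n$, let $X_s$ be the subtuple of $Y_s$ corresponding to the subtuple $c$ of $N_n$. To say that $(Y_s,Y_{\bar s})$ is $n$-good is exactly to say that $(X_s,X_{\bar s})\in P$. The distance bound follows from the triangle inequality.
\end{proof}

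\begin{cor}\label{C:cubes}
Suppose that $T$ is interpretable in a rectifiable theory and $P$ is admissible. Then there is an equicontinuous sequence $(X^n)_{n\geq1}$, where $X^n$ is an $n$-cube with all diagonals in $P$.
\end{cor}

\begin{proof}
Let $T$ be interpreted in the rectifiable theory $T^+$. Take a model $M^+$ of $T^+$ containing the parameters of the interpretation and representatives of all elements of $M$. Let $P^+$ be the set of types over $M^+$ of pairs representing a pair in $P$.

An $M^+$-indiscernible sequence of representatives represents an $M$-indiscernible sequence, so $P^+$ is closed under crossings. Let $(a_j)$ be $M$-indiscernible with $(a_0,a_1)\in P$. Choose representatives of the $a_j$, and extract from them an $M^+$-indiscernible sequence by Ramsey's theorem and compactness. The sequence that it represents has the same type over $M$ as $(a_j)$. Thus $P^+$ is admissible. Now apply Proposition \ref{P:cubes} to $P^+$, and take the images of the resulting cubes in $\m$.
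\end{proof}

We next pass to a limit, using the following form of concentration of measure. Here $h$ denotes the normalized Hamming distance on $\Lambda^n$.

\begin{lemma}\label{L:variance}
Let $\Lambda$ be a finite probability space. Suppose that the functions $F_n:\Lambda^n\to[0,1]$ have a common modulus of uniform continuity with respect to $h$. Then the variance of $F_n$, for the product measure, tends to $0$.
\end{lemma}

\begin{proof}
A $K$-Lipschitz function on $\Lambda^n$ has variance at most $K^2/n$ by the Efron--Stein inequality \cite{ES}. As $K\to\infty$, the $K$-Lipschitz functions $s\mapsto\min_t(F_n(t)+Kh(s,t))$ converge to $F_n$, uniformly in $s$ and $n$.
\end{proof}

\begin{prop}\label{P:limit}
Let $(X^{n,i})_{n\geq1,i<\omega}$ be an equicontinuous collection such that, for each $n$, $(X^{n,i})_{i<\omega}$ is an $M$-indiscernible sequence of $n$-cubes. Then there are complete types $p_\delta$ over $M$, for $0<\delta\leq1$, in variables $(x_i,y_i)_{i<\omega}$, with the following properties.
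\begin{enumerate}
\item $p_1$ is a limit of types of sequences of diagonals $(X^{n,i}_{s_i},X^{n,i}_{\bar s_i})_{i<\omega}$.
\item Every realization of $p_\delta$ is an $M$-indiscernible sequence of pairs.
\item In each coordinate, the distance between $x_0$ and $y_0$ prescribed by $p_\delta$ tends to $0$ as $\delta\to0$.
\item For each $\delta$, there is an array $(u_{ij},v_{ij})_{i,j<\omega}$ with $M$-indiscernible rows such that
\begin{align*}
(u_{i\eta(i)},v_{i\eta(i)})_{i<\omega}&\models p_\delta&&\text{for all }\eta:\omega\to\omega,\\
(u_{ij},v_{ik})_{i<\omega}&\models p_{\delta/2}&&\text{for all }j\neq k.
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
Fix a nonprincipal ultrafilter $\U$ on the positive integers. Given $\delta$ and $n$, we choose random vertices $s_{ij},t_{ij}\in\{0,1\}^n$. Independently for each row $i$ and each place $l<n$, do the following.
\begin{itemize}
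\item With probability $1-\delta$, toss one fair coin, and use the result as $s_{ij}(l)$ and as $t_{ij}(l)$ for every $j$.
\item With probability $\delta$, toss an independent fair coin $s_{ij}(l)$ for each $j$, and set $t_{ij}(l):=1-s_{ij}(l)$.
\end{itemize}
Say that a random pair $(s,t)$ has law $\mu_\delta$ if $s$ is uniform and $t$ is obtained by flipping each bit of $s$ independently with probability $\delta$. Then $(s_{ij},t_{ij})$ has law $\mu_\delta$, while $(s_{ij},t_{ik})$ has law $\mu_{\delta/2}$ for $j\neq k$. Different rows are independent, and each row is exchangeable.

Consider the random array $(X^{n,i}_{s_{ij}},X^{n,i}_{t_{ij}})_{i,j}$. A formula over $M$ involves only finitely many of its entries. Its value is thus a function on $\Lambda^n$, where $\Lambda$ records the finitely many relevant choices made at a single place $l$. By equicontinuity and Lemma \ref{L:variance}, the variance of this value tends to $0$.

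Assign to each formula the $\U$-limit of its expected values. By Chebyshev's inequality, for $\U$-almost all $n$, any finitely many formulae are simultaneously close to their assigned values with high probability. So the assignment is a complete type over $M$. Let $(u_{ij},v_{ij})$ realize it, and let $p_\delta$ be the type of $(u_{i0},v_{i0})_{i<\omega}$.

Random tuples which have the same law for every $n$ receive the same limit type. This proves (4). Property (2) follows in the same way, since the rows of vertices are independent and identically distributed and $(X^{n,i})_i$ is $M$-indiscernible. If $\delta=1$, then $t_{ij}=\bar s_{ij}$, which gives (1). Finally, $h(s_{00},t_{00})\leq2\delta$ with probability tending to $1$, so (3) follows from equicontinuity.
\end{proof}

The next result will be used in Section 7. The example following the definition of admissibility shows that it fails for every infinite classical structure.

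\begin{thm}\label{T:closed}
Suppose that $T$ is interpretable in a rectifiable theory. Then every admissible set $P$ which is closed in $S_{xy}(M)$ contains a type implying $x=y$.
\end{thm}

\begin{proof}
Take $(X^n)$ from Corollary \ref{C:cubes}, and apply Proposition \ref{P:limit} with $X^{n,i}:=X^n$. Let $q_\delta$ be the restriction of $p_\delta$ to $(x_0,y_0)$. By (1), we have $q_1\in P$. By (4), $q_{\delta/2}$ is a crossing of $q_\delta$. Hence $q_{2^{-m}}\in P$ for all $m$. Any cluster point of this sequence lies in $P$ and, by (3), implies $x=y$.
\end{proof}

\section{The Chain Condition}

In this section, we assume that $T$ is $\NTP$, and $M$ is any model. For classical theories, Proposition \ref{P:chain} below is due to Ben Yaacov and Chernikov \cite{BC}, and it rests on the version of Kim's lemma proved by Chernikov and Kaplan \cite{CK}. We need it for continuous theories, so we give a proof. The induction in Claim 2 is modeled on Hanson's construction of reliably invariant types \cite{H2}.

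\begin{lemma}\label{L:array}
Let $\fq((y_j)_{j<\omega})$ be a coheir over $M$ whose restriction to each $y_j$ is the same coheir $\fp$. If the realizations of $\fq|M$ are $(k,\epsilon)$-inconsistent for $\theta$, then $\theta$ is inconsistent along $\fp$.
\end{lemma}

\begin{proof}
A Morley sequence of $\fq$ is an array whose rows are $(k,\epsilon)$-inconsistent and whose paths are Morley sequences of $\fp$. If $\theta$ were consistent along $\fp$, this array would witness $\TP$.
\end{proof}

\begin{prop}\label{P:chain}
Suppose that $(c_j)_{j<\omega}$ is $M$-indiscernible and $\psi(z,c_0)$ does not divide over $M$. Then $\max(\psi(z,c_0),\psi(z,c_1))$ does not divide over $M$.
\end{prop}

\begin{proof}
Let $N\supseteq M$ be a model containing the $c_j$ which is $(|M|+|T|)^+$-saturated and strongly $(|M|+|T|)^+$-homogeneous. Consider the compact space of coheirs over $M$ extending $\tp(N/M)$, with variables indexed by $N$. For such a coheir $\fq$ and a tuple $b$ from $N$, let $\fq_b$ be the restriction of $\fq$ to the variables of $b$. The group $G:=\Aut(N/M)$ acts on this space by homeomorphisms, via $(g\fq)_{gb}=\fq_b$. Fix a minimal nonempty closed $G$-invariant subset $Z$.

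\medskip
\noindent\textbf{Claim 1:} For every $M$-indiscernible sequence $(b_j)_{j<\omega}$ in $N$, there is $\fq\in Z$ with $\fq_{b_jb_l}=\fq_{b_0b_1}$ for all $j<l$.

\noindent\textbf{Proof of Claim 1:} Start with any $\fq\in Z$, finitely many formulae over $\m$, and $\epsilon>0$. By Ramsey's theorem, there is a subsequence on which the values of these formulae at $\fq_{b_jb_l}$ vary by at most $\epsilon$. Some element of $G$ carries this subsequence onto the whole sequence. The claim now follows from the compactness of $Z$.

\medskip
\noindent\textbf{Claim 2:} If $b$ is a finite tuple from $N$ and $\theta(z,b)$ divides over $M$, then $\theta$ is inconsistent along $\fq_b$ for every $\fq\in Z$.

\noindent\textbf{Proof of Claim 2:} Apply Claim 1 and Lemma \ref{L:array} to a sequence witnessing the dividing. This gives a coheir $\fp\supseteq\tp(b/M)$ along which $\theta$ is inconsistent.

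Fix $\fq\in Z$ and an open neighborhood $O$ of $\fq_b$. By minimality, finitely many translates of $\{\fq'\in Z \mid \fq'_b\in O\}$ cover $Z$. So there is a finite set $D$ of $G$-conjugates of $b$ such that, for every $\fq'\in Z$, some $b'\in D$ has $\fq'_{b'}\in O$.

We show by induction on $n$ that there is a finite set $D_n$ of $G$-conjugates of $b$ with the following property: for every $\fq'\in Z$, the set $D_n$ contains a Morley sequence $b_0,\ldots,b_{n-1}$ of $\fp$ with $\fq'_{b_j}\in O$ for all $j<n$. Take $D_1:=D$. Given $D_n$, note that all of its $G$-conjugates have the same property. For each $b'\in D$, choose a $G$-conjugate $D_n^{b'}$ of $D_n$ with $b'\models\fp|MD_n^{b'}$. Then $D_{n+1}:=D\cup\bigcup_{b'\in D}D_n^{b'}$ is as required: given $\fq'$, first find the last term $b'$ in $D$, and then find the earlier terms in $D_n^{b'}$.

Now fix a Morley sequence $(b_j)_{j<\omega}$ of $\fp$ in $N$. Translating by $G$, we find, for every $n$ and $O$, some $\fq'\in Z$ with $\fq'_{b_j}\in O$ for all $j<n$. By compactness, there is $\fq'\in Z$ with $\fq'_{b_j}=\fq_b$ for all $j$. Since $(b_j)$ is $(k,\epsilon)$-inconsistent for $\theta$ for some $k$ and $\epsilon$, Lemma \ref{L:array} proves the claim.

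\medskip
Take $\fq$ as in Claim 1 for $(c_j)$, and let $(c_{ij})_{i,j<\omega}$ be an array whose rows form a Morley sequence of $\fq_{(c_j)}$. Every path through the array is a Morley sequence of $\fq_{c_0}$, so the corresponding instances of $\psi$ are consistent.

Suppose that $\max(\psi(z,c_0),\psi(z,c_1))$ divides over $M$. For $j<l$, the sequence $(c_{ij}c_{il})_i$ is a Morley sequence of $\fq_{c_0c_1}$. By Claim 2, there are $k$ and $\epsilon>0$ such that, for all $j<l$ and every set $I$ of $k$ rows,
$$\inf_z\max_{i\in I}\max(\psi(z,c_{ij}),\psi(z,c_{il}))\geq\epsilon.$$
Grouping the rows into blocks of $k$, we see that $\max_{i<k}\psi(z,y_i)$ witnesses $\TP$. This is a contradiction.
\end{proof}

\section{The Independence Property and $\TP$}

In this section, we prove the main theorem. Until Theorem \ref{T:main}, we assume that $T$ is $\NTP$ and that $\varphi(x,z)$ and $(a_i)_{i<\omega}$ witness the independence property. Set
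$$\psi(z;x,y):=\max(1-\varphi(x,z),\varphi(y,z)),$$
so that $\psi(z;x,y)=0$ says that $\varphi(x,z)=1$ and $\varphi(y,z)=0$. The first lemma adapts an argument from \cite{CK}.

\begin{lemma}\label{L:start}
There are a model $M$ and an $M$-indiscernible sequence $(b_j)_{j<\omega}$ such that $\psi(z;b_0,b_1)$ does not divide over $M$.
\end{lemma}

\begin{proof}
Let $M_0$ be a model containing the $a_i$, and let $\fr$ be the limit of their global types along a nonprincipal ultrafilter. Then $\fr$ is a coheir over every model $M\supseteq M_0$. The consistency of a finite pattern of values $0$ and $1$ of $\varphi$ is a closed condition, and it holds for any distinct $a_i$'s. So every such pattern is consistent on a Morley sequence of $\fr$.

Suppose that the lemma fails. Then we can build an increasing chain of models $(M_\alpha)_{\alpha<\omega_1}$ and sequences $I_\alpha$ in $M_{\alpha+1}$ as follows. Each term of $I_\alpha$ is a pair beginning a Morley sequence of $\fr$ over $M_\alpha$, and $I_\alpha$ is $(k_\alpha,\epsilon_\alpha)$-inconsistent for $\psi$, with $\epsilon_\alpha$ rational. Choose $\alpha_0<\alpha_1<\cdots$ sharing the same $(k_\alpha,\epsilon_\alpha)$. If we pick one pair from each $I_{\alpha_i}$ and concatenate, we get a Morley sequence of $\fr$, so the corresponding instances of $\psi$ are consistent. This contradicts $\NTP$.
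\end{proof}

Fix $M$ and $(b_j)$ as in the lemma. Let $P$ be the smallest subset of $S_{xy}(M)$ which contains $\tp(b_0b_1/M)$ and is closed under crossings. Then $P$ is admissible. We do not know that $P$ is topologically closed, and the next lemma takes the place of this.

\begin{lemma}\label{L:paths}
Let $X$ be a cube with all diagonals in $P$, and let $(X^i)_{i<\omega}$ be a Morley sequence of a coheir over $M$ extending $\tp(X/M)$. Then, for any vertices $s_i$, the set $\{\psi(z;X^i_{s_i},X^i_{\bar s_i}) \mid i<\omega\}$ is consistent.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be nonempty finite sequences of $x$-tuples. Call $(U,V)$ \emph{large} if $\max_{u\in U,v\in V}\psi(z;u,v)$ does not divide over $M$. This formula vanishes exactly when $\varphi(\cdot,z)$ is $1$ on $U$ and $0$ on $V$. So Proposition \ref{P:chain} gives:
\begin{itemize}
\item[$(*)$] If $(U_j,V_j)_{j<\omega}$ is $M$-indiscernible and $(U_0,V_0)$ is large, then $(U_0U_1,V_0V_1)$ is large.
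\end{itemize}
Say that $(U,V)$ \emph{displays} a type if that type is realized by a pair in $U\times V$.

\medskip
\noindent\textbf{Claim:} Any finitely many types in $P$ are displayed by a single large pair.

\noindent\textbf{Proof of Claim:} The large pair $(b_0,b_1)$ displays the type generating $P$. So it suffices to show that, if a large pair $(U,V)$ displays $p$ and $q$ is a crossing of $p$, then some large pair displays $q$ along with every type displayed by $(U,V)$. Let $(u_j,v_j)_j$ witness the crossing. Extend each $(u_j,v_j)$ to an $M$-conjugate of $(U,V)$, always in the same position, and extract an $M$-indiscernible sequence $(U_j,V_j)_j$. The extraction does not change the type of $(u_j,v_j)_j$ over $M$. Hence $(U_0U_1,V_0V_1)$ displays all of the required types, and it is large by $(*)$. This proves the claim.

\medskip
Put $(u_i,v_i):=(X^i_{s_i},X^i_{\bar s_i})$. This pair realizes $\fp_i|Mu_{<i}v_{<i}$ for some coheir $\fp_i$ extending the type of a diagonal of $X$. We show by induction on $i$ that there is a large pair $(U,V)$ which displays the types of all diagonals of $X$ and has $u_l\in U$ and $v_l\in V$ for all $l<i$. This suffices, since a formula which does not divide is consistent.

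The case $i=0$ is the Claim. Given $(U,V)$ for $i$, choose a pair in $U\times V$ realizing $\fp_i|M$. By Fact \ref{F:coheir}(2), there is a coheir $\fr\supseteq\tp(UV/M)$ which restricts to $\fp_i$ on the variables of this pair. Let $U'V'\models\fr|MUV$. By $(*)$, the pair $(UU',VV')$ is large. Some pair in $U'\times V'$ realizes $\fp_i|MUV$, and so has the same type as $(u_i,v_i)$ over $Mu_{<i}v_{<i}$. Applying an automorphism over this set completes the induction.
\end{proof}

\begin{thm}\label{T:main}
Suppose that $T$ is interpretable in a rectifiable theory. If $T$ has the independence property, then $T$ has $\TP$. In particular, if $T$ is simple, then $T$ is stable.
\end{thm}

\begin{proof}
Suppose that $T$ has the independence property and is $\NTP$, and let $\varphi$, $\psi$, $M$, and $P$ be as above. Take the cubes $X^n$ given by Corollary \ref{C:cubes}. For each $n$, let $(X^{n,i})_{i<\omega}$ be a Morley sequence of a coheir extending $\tp(X^n/M)$. Each $X^{n,i}$ is an isometric copy of $X^n$, so Proposition \ref{P:limit} applies and yields types $p_\delta$.

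For $k\geq1$, let $e_k(\delta)$ be the value at $p_\delta$ of the formula
$$\inf_z\max_{i<k}\psi(z;x_i,y_i).$$
By Lemma \ref{L:paths} and Proposition \ref{P:limit}(1), we have $e_k(1)=0$ for all $k$. On the other hand,
$$\psi(z;x,y)\geq\tfrac12\bigl(1-\varphi(x,z)+\varphi(y,z)\bigr).$$
So $e_1(\delta)>0$ for all small enough $\delta$, by Proposition \ref{P:limit}(3) and the uniform continuity of $\varphi$. It follows that there is $\delta=2^{-m}$ such that $e_k(\delta)=0$ for all $k$, but $e_k(\delta/2)>0$ for some $k$. Fix such a $k$, and put $\epsilon:=e_k(\delta/2)$.

Let $(u_{ij},v_{ij})$ be the array given by Proposition \ref{P:limit}(4) for this $\delta$. For $r,j<\omega$, set
$$c_{rj}:=(u_{ij},v_{ij})_{rk\leq i<(r+1)k}\quad\text{and}\quad\Psi(z,c_{rj}):=\max_{rk\leq i<(r+1)k}\psi(z;u_{ij},v_{ij}).$$
Every path through $(c_{rj})$ concatenates to a realization of $p_\delta$, so the corresponding instances of $\Psi$ are consistent. If $j\neq l$, then
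$$\max(\Psi(z,c_{rj}),\Psi(z,c_{rl}))\geq\max_{rk\leq i<(r+1)k}\psi(z;u_{ij},v_{il})\geq\epsilon$$
for all $z$, because $(u_{ij},v_{il})_i$ realizes $p_{\delta/2}$ and is therefore indiscernible. Thus the rows of $(c_{rj})$ are $(2,\epsilon)$-inconsistent for $\Psi$, contradicting $\NTP$.

The last statement now follows from Fact \ref{F:simple}.
\end{proof}

\begin{cor}
Every theory interpretable in the Urysohn sphere, in the Gurarij space, or in a Keisler randomization is either NIP or $\TP$. In particular, none of these structures interprets a simple unstable theory.
\end{cor}

\begin{proof}
Combine Corollary \ref{C:examples} with Theorem \ref{T:main}.
\end{proof}

\section{Generic Automorphisms}

In this section, $T$ is stable, $\ind$ denotes forking independence, and $\acl$ and $\dcl$ are computed in $\m^{\operatorname{eq}}$. We freely use the stationarity of types over algebraically closed sets. In the classical setting of \cite[Section 3]{CP}, a generic automorphism creates instability by acting on elements which are algebraic, but not definable, over two independent sets. We show that under our hypothesis there are no such elements.

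\begin{thm}\label{T:acl}
Suppose that $T$ is stable and interpretable in a rectifiable theory. If $M$, $A$, and $B$ are models with $M\subseteq A\cap B$ and $A\ind_MB$, then $\acl(AB)=\dcl(AB)$.
\end{thm}

\begin{proof}
Suppose that $\tau\in\Aut(\m/AB)$ moves some $e\in\acl(AB)$, and put $r:=d(e,\tau(e))>0$. Enumerate $A$, and let $p:=\tp(A/M)$. If $u\models p$ and $u\ind_MB$, then $u\equiv_BA$. For such $u$ and for $c\in\acl(AB)$, set
$$E_c(u):=\{c' \mid c'u\equiv_BcA\}.$$
These sets are compact, and their union is $\acl(uB)$.

Let $u,v\models p$ with $uv\ind_MB$. Call $(u,v)$ \emph{separated} if some automorphism fixes $\acl(uv)\cup\acl(vB)$ pointwise and moves a point of $E_e(u)$ by at least $r$. By stationarity, this depends only on $\tp(uv/M)$. Let $P$ be the set of types over $M$ of separated pairs. Clearly no type in $P$ implies $x=y$. We will contradict Theorem \ref{T:closed} by showing that $P$ is closed and admissible.

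Note first that, if $N\supseteq uv$ is a model with $N\ind_MB$, then the automorphism in the definition may be chosen to fix $N$ pointwise. Indeed, $\acl(uvB)$ is independent from $N$ over $\acl(uv)$. So the restriction of the automorphism to $\acl(uvB)$, together with the identity on $N$, is elementary.

\medskip
\noindent\textbf{Claim 1:} $P$ contains the type of two independent realizations of $p$.

\noindent\textbf{Proof of Claim 1:} Let $K\supseteq AB$ be a model with $\tau(K)=K$. Choose an ultrafilter $\U$ such that $M^\U$ contains a realization $v$ of $p$, and embed $K^\U$ in $\m$ over $K$. Then $v\ind[u]_MK$, so $A$, $v$, and $B$ are independent over $M$. The automorphism $\tau^\U$ fixes the models $A^\U\supseteq Av$ and $B^\U\supseteq vB$ pointwise, and hence fixes $\acl(Av)\cup\acl(vB)$. It moves $e$ by $r$. So $(A,v)$ is separated.

\medskip
\noindent\textbf{Claim 2:} $P$ is closed.

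\noindent\textbf{Proof of Claim 2:} Suppose that the types of the separated pairs $(u_\lambda,v_\lambda)$ converge to $q$ along an ultrafilter $\U$. We may take all of these pairs inside one model $N$ with $N\ind_MB$. Choose witnessing automorphisms $g_\lambda$ fixing $N$, and points $e_\lambda\in E_e(u_\lambda)$ with $d(e_\lambda,g_\lambda(e_\lambda))\geq r$. Let $K\supseteq NB$ be a model preserved by all of the $g_\lambda$, and embed $K^\U$ in $\m$ over $K$. Let $u$, $v$, $e'$, and $g$ be the ultraproducts of the $u_\lambda$, $v_\lambda$, $e_\lambda$, and $g_\lambda$.

Then $(u,v)\models q$, and $uv\ind_MB$ because $\tp(B/N)$ is definable over $M$. The automorphism $g$ fixes the model $N^\U$, and hence $\acl(uv)$. It moves $e'\in E_e(u)$ by at least $r$. Finally, let $D$ enumerate $\acl(AB)$, and choose enumerations $D_\lambda$ of $\acl(v_\lambda B)$ with $D_\lambda v_\lambda\equiv_BDA$. The ultraproduct $D'$ of the $D_\lambda$ satisfies $D'v\equiv_BDA$, so it enumerates $\acl(vB)$, and $g$ fixes it. Thus $q\in P$.

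\medskip
\noindent\textbf{Claim 3:} $P$ is closed under crossings.

\noindent\textbf{Proof of Claim 3:} Let $N\supseteq M$ be a sufficiently saturated and strongly homogeneous model with $N\ind_MB$. Let $G$ be the group of elementary permutations of $\acl(NB)$ fixing $NB$ pointwise. With the topology of pointwise convergence, $G$ is a compact group. Every automorphism of $N$ over $M$ extends to an automorphism of $\m$ over $B$. Conjugation by such an extension is a continuous automorphism of $G$, and so preserves Haar measure.

For $u\models p$ in $N$ and $c\in\acl(AB)$, define a continuous function on $G$ by
$$f_{c,u}(g):=\max\{d(c',g(c')) \mid c'\in E_c(u)\}.$$
A pair $(u,v)$ in $N$ is separated if and only if some $g\in G$ has $f_{e,u}(g)\geq r$ and $f_{c,v}(g)=0$ for all $c$. For finite $C\subseteq\acl(AB)$ and $\epsilon>0$, consider the open set
$$O_{C,\epsilon}(u,v):=\{g\in G \mid f_{e,u}(g)>r-\epsilon\text{ and }f_{c,v}(g)<\epsilon\text{ for all }c\in C\}.$$
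Its Haar measure depends only on $C$, $\epsilon$, and $\tp(uv/M)$. By compactness of $G$, the pair $(u,v)$ is separated if and only if all of these sets are nonempty, that is, have positive measure.

Now let $(u_j,v_j)_{j<\omega}$ be an $M$-indiscernible sequence of separated pairs, which we may take in $N$. For fixed $C$ and $\epsilon$, the sets $O_{C,\epsilon}(u_j,v_j)$ all have the same positive measure, so two of them meet, say for $j<l$. Any point of the intersection lies in both $O_{C,\epsilon}(u_j,v_l)$ and $O_{C,\epsilon}(u_l,v_j)$. By indiscernibility, $O_{C,\epsilon}(u_0,v_1)$ and $O_{C,\epsilon}(u_1,v_0)$ have positive measure. So both crossings lie in $P$.

\medskip
Two independent realizations of $p$ begin an $M$-indiscernible sequence. Hence $P$ is closed and admissible, which is the desired contradiction.
\end{proof}

Assume now, as we may, that $T$ eliminates quantifiers. Let $T_A$ denote the model companion, if there is one, of the theory of models of $T$ equipped with an automorphism $\sigma$.

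\begin{cor}\label{C:TA}
Suppose that $T$ is stable and interpretable in a rectifiable theory. If $T_A$ exists, then every completion of $T_A$ is stable.
\end{cor}

\begin{proof}
Independence and closures below refer to $T$. As in \cite[Section 3]{CP}, a $T$-elementary bijection between $\sigma$-invariant algebraically closed sets in models of $T_A$ is $T_A$-elementary if it commutes with $\sigma$. Indeed, amalgamate the two models independently along the bijection. The union of their automorphisms is $T$-elementary by stationarity, so both models embed in a common model of $T_A$, and these embeddings are elementary by model completeness.

Let $(B,\sigma)\models T_A$, and let $a$ be a finite tuple in an elementary extension. By local character and a chain argument, there are elementary submodels $(M,\sigma)\preceq(B,\sigma)$ and $(A,\sigma)$ of that extension, both of density character at most $|T|$, with $Ma\subseteq A$ and $A\ind_MB$.

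We claim that $M$ and the isomorphism type of $(A,\sigma,a)$ over $M$ determine the $T_A$-type of $a$ over $B$. Suppose that $f:(A,\sigma,a)\to(A',\sigma,a')$ is an isomorphism over $M$, where $A'\ind_MB$. By stationarity, $f\cup\operatorname{id}_B$ is $T$-elementary. It extends uniquely to a $T$-elementary bijection $\dcl(AB)\to\dcl(A'B)$, which commutes with $\sigma$ by uniqueness. These two sets are algebraically closed by Theorem \ref{T:acl}. So the extension is $T_A$-elementary, and $a$ and $a'$ have the same type over $B$.

It follows that there are at most $(|B|+2)^{|T|}$ types of finite tuples over $B$ in $T_A$. Hence every completion of $T_A$ is stable.
\end{proof}

We close with a question. The proof of Proposition \ref{P:cubes} moves an entire model along a single path, and this is why rectifiability was formulated for infinite tuples.

\begin{question}
Does Theorem \ref{T:main} remain true if we only require finite tuples with the same type over a model to be joined by paths of finite length within that type, with no common bound on the lengths?
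\end{question}

\begin{thebibliography}{99}

\bibitem{BY03} I. Ben Yaacov, \emph{Simplicity in compact abstract theories}, J. Math. Log. \textbf{3} (2003), 163--191.

\bibitem{BY} I. Ben Yaacov, \emph{On theories of random variables}, Israel J. Math. \textbf{194} (2013), 957--1012.

\bibitem{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson, and A. Usvyatsov, \emph{Model theory for metric structures}, in Model Theory with Applications to Algebra and Analysis, Vol. 2, Cambridge University Press, 2008, 315--427.

\bibitem{BC} I. Ben Yaacov and A. Chernikov, \emph{An independence theorem for $\NTP$ theories}, J. Symb. Log. \textbf{79} (2014), 135--153.

\bibitem{BH} I. Ben Yaacov and C. W. Henson, \emph{Generic orbits and type isolation in the Gurarij space}, Fund. Math. \textbf{237} (2017), 47--82.

\bibitem{BK} I. Ben Yaacov and H. J. Keisler, \emph{Randomizations of models as metric structures}, Confluentes Math. \textbf{1} (2009), 197--223.

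\bibitem{BU} I. Ben Yaacov and A. Usvyatsov, \emph{Continuous first order logic and local stability}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5213--5259.

\bibitem{BHV} A. Berenstein, T. Hyttinen, and A. Villaveces, \emph{Hilbert spaces with generic predicates}, arXiv:0704.1633.

\bibitem{CP} Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic \textbf{95} (1998), 71--92.

\bibitem{CK} A. Chernikov and I. Kaplan, \emph{Forking and dividing in $\NTP$ theories}, J. Symb. Log. \textbf{77} (2012), 1--20.

\bibitem{CT} G. Conant and C. Terry, \emph{Model theoretic properties of the Urysohn sphere}, Ann. Pure Appl. Logic \textbf{167} (2016), 49--72.

\bibitem{DI} E. Due\~nez and J. Iovino, \emph{Classification of bipartite observables III: simplicity, mixtures and quantum error correction}, arXiv:2610.22205.

\bibitem{EG} C. Ealy and I. Goldbring, \emph{Thorn-forking in continuous logic}, J. Symb. Log. \textbf{77} (2012), 63--93.

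\bibitem{ES} B. Efron and C. Stein, \emph{The jackknife estimate of variance}, Ann. Statist. \textbf{9} (1981), 586--596.

\bibitem{GP} T. Giordano and V. Pestov, \emph{Some extremely amenable groups related to operator algebras and ergodic theory}, J. Inst. Math. Jussieu \textbf{6} (2007), 279--315.

\bibitem{H1} J. Hanson, \emph{A simple continuous theory}, arXiv:2306.14324.

\bibitem{H2} J. Hanson, \emph{Bi-invariant types, reliably invariant types, and the comb tree property}, arXiv:2306.08239.

\bibitem{PS} A. Pillay and G. Srour, \emph{Closed sets and chain conditions in stable theories}, J. Symb. Log. \textbf{49} (1984), 1350--1362.

\bibitem{Us} A. Usvyatsov, \emph{Generic separable metric structures}, Topology Appl. \textbf{155} (2008), 1607--1617.

\end{thebibliography}

\end{document}
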